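\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ee}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Maximal green sequences over tree algebras]{Maximal green sequences over tree algebras are not connected by polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Key words and phrases.} maximal green sequence, hereditary algebra, polygonal deformation}

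\begin{abstract}
Working with sets of edges of a star, we find a tree with eight vertices whose maximal green sequences cannot all be polygonally deformed into one another. This disproves the polygonal deformation conjecture for hereditary algebras, which Hermes and Igusa proved in the tame case. More generally, moves of bounded length or bounded rank fail to connect the maximal green sequences of almost all oriented trees.
\end{abstract}

\maketitle

\section{Introduction}

A wild hereditary algebra $\Lambda$ has infinitely many two-term silting complexes, and a sequence of left mutations starting at $\Lambda$ need never reach $\Lambda[1]$. The sequences which do reach it are the maximal green sequences, introduced by Keller \cite{K} in his work on quantum dilogarithm identities. Listing them is rarely practical, so one looks for local moves which produce all of them from a single one.

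The obvious candidates come from rank two. For a path algebra, two alternating mutations which close up trace a square or a pentagon in the exchange graph. If a maximal green sequence runs along one side of such a polygon, it can be rerouted along the other side. A succession of these moves is a \emph{polygonal deformation}. The subject of this article is the following statement, recorded in \cite{HI}.

\begin{conjecture*}
Any two maximal green sequences of a finite dimensional hereditary algebra are related by a polygonal deformation.
\end{conjecture*}

For path algebras, each move changes the length by at most one. The conjecture would therefore imply the acyclic case of the No Gap Conjecture of Br\"ustle, Dupont and P\'erotin \cite[Conjecture 2.22]{BDP}, according to which the lengths of the maximal green sequences form an interval. Polygonal deformations go back to Reading's work on lattices \cite{R}. Garver and McConville \cite{GM} applied them to cluster-tilted algebras of type $A$ and to oriented cycles. Hermes and Igusa \cite{HI} extended this to all cluster-tilted algebras of finite type, and proved the conjecture for all tame hereditary algebras. To our knowledge, the wild hereditary case has remained open.

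We show that the conjecture fails already for trees, and that admitting larger moves does not repair it. For $k\geq3$, call a sequence of dimension vectors \emph{$k$-small} if it has at most $2^{k-2}$ terms, or if it spans a space of dimension less than $k$. Two maximal green sequences are \emph{$k$-equivalent} if one can pass from one to the other, through maximal green sequences, by repeatedly replacing a $k$-small segment with another. Polygonal deformations preserve the $3$-equivalence class.

\begin{theorem}\label{thm-intro}
Let $k\geq 3$ and $d\geq 2k+1$. Let $Q$ be an acyclic quiver with a convex subquiver which is a star with $d$ leaves, at least $k$ of them sources and at least $k$ of them sinks of the star.
\begin{enumerate}[\rm(1)]
\item {\rm(Theorem \ref{thm-classes})} The maximal green sequences of $Q$ fall into more than $2^{2^{d-k-2}-1}$ classes under $k$-equivalence.
\item {\rm(Corollary \ref{cor-eight})} The conjecture is false over every field. A star with eight vertices has at least nine polygonal deformation classes.
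\item {\rm(Corollary \ref{cor-random})} For fixed $k$, the proportion of oriented labelled trees with $n$ vertices whose maximal green sequences are all $k$-equivalent tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

In particular, for a suitable tree with $n=2k+2$ vertices, any connecting set of moves includes one of rank at least $n/2-1$ and of length exponential in $n$. We do not decide the No Gap Conjecture for hereditary algebras. The sequences that we construct exhibit no gap; see Proposition \ref{prop-lengths}.

Our method has a parallel in the work of Adachi, Aihara and Chan on Brauer graph algebras \cite{AAC}. They encode two-term complexes by signed walks on a graph, and turn the vanishing of a Hom-space into a combinatorial rule. Band modules are discarded because they are not rigid, and yet the smallest subgraphs carrying a closed signed walk, namely an even cycle or two odd cycles joined by a path, govern mutation. In our setting, sets of edges of a signed star take the place of signed walks, and the non-rigid modules on stars with at least four edges take the place of the bands. These modules never occur in a maximal green sequence, and avoiding them imposes a combinatorial rule on the order of the modules which do occur. A constraint of the same nature, coming from the Kronecker quiver, was found in \cite{BHIT}. The passage from mutations to modules is due to Igusa \cite{I}, and restriction to subquivers goes back to Muller \cite{M}; see also \cite{GMS}.

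The rule is used as follows. A sink can be detached from the centre of the star only near the beginning of a sequence, and a source only near its end. We arrange for the sources to obstruct the sinks at the beginning, and for the sinks to obstruct the sources at the end. Neither group can then be detached first.

Section \ref{sec-comb} contains the combinatorics and needs no algebra. Section \ref{sec-prelim} collects the facts about maximal green sequences that we use. The dictionary between the two is stated in Section \ref{sec-dictionary} as Theorem \ref{thm-main}, and is proved in Section \ref{sec-proof}. Theorem \ref{thm-intro} is deduced in Section \ref{sec-application}.

\section*{Convention}
\begin{enumerate}[(1)]
\item Quivers are finite and acyclic. A full subquiver is \emph{convex} if it contains every oriented path between two of its vertices.
\item Modules are finite dimensional representations over an algebraically closed field $\Bbbk$. Maximal green sequences and polygonal deformations depend only on the quiver, so the choice of field is harmless.
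\item A module $M$ is a \emph{brick} if $\End(M)=\Bbbk$, is \emph{rigid} if $\Ext^1(M,M)=0$, and is \emph{thin} if it has dimension at most one at every vertex. The simple module at a vertex $i$ is $S_i$, and its dimension vector is $\ee_i$.
\item We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ to $A\cup e$ and $A\setminus e$. The symbol $\subset$ allows equality.
\end{enumerate}

\section{Star combinatorics}\label{sec-comb}

A \emph{signed star} is a finite set $E=E_+\sqcup E_-$, which we regard as the set of edges, or of leaves, of a star. Its \emph{opposite} is obtained by exchanging $E_+$ and $E_-$. We put $d=|E|$.

\begin{definition}[Admissible ordering]
An \emph{ordering} is a total order $\prec$ on the subsets of $E$ such that $A\subsetneq B$ implies $A\prec B$. The \emph{opposite ordering}, on the opposite star, is given by
\[
A\prec^{\op}B\iff E\setminus B\prec E\setminus A.
\]
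We call $\prec$ \emph{admissible} if both $\prec$ and $\prec^{\op}$ satisfy the following condition.
\begin{itemize}
\item[(F)] Let $y\in E_-$, let $J\subset E_+$ with $|J|\geq3$, and let $B\subset E$ be disjoint from $J\cup y$. If $B\cup(J\setminus j)\prec B\cup y$ for all $j\in J$, then $B\cup J\prec B\cup y$.
\end{itemize}
\end{definition}

Thus a single inequality in an admissible ordering can force many others.

\begin{lemma}\label{lem-many}
Suppose that $\prec$ satisfies {\rm(F)}. Let $y\in E_-$, let $K\subset E_+$ with $|K|\geq2$, and let $B$ be disjoint from $K\cup y$. If $B\cup y\prec B\cup K$, then there is $J\subset K$ with $|J|=2$ such that $B\cup y\prec B\cup A$ whenever $J\subset A\subset K$.
\end{lemma}
\begin{proof}
Take $J\subset K$ minimal with $B\cup y\prec B\cup J$. By (F), it has at most two elements. Enlarge it inside $K$ if necessary.
\end{proof}

\begin{definition}[Binary ordering]
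For disjoint $B,I\subset E$, let $[B,B\cup I]$ be the family of sets between $B$ and $B\cup I$. Its \emph{binary listings} are defined recursively. If $I=\emptyset$, the only one is $(B)$. Otherwise we \emph{split at} any $e\in I$: we write a binary listing of $[B,B\cup(I\setminus e)]$, followed by a binary listing of $[B\cup e,B\cup I]$. A binary listing of $[\emptyset,E]$ is a \emph{binary ordering}.
\end{definition}

By induction, a binary listing places each set after all of its proper subsets. It is essential for us that the two halves may be split in different ways.

We now fix an integer $k\geq3$ and assume that $|E_+|\geq k$, $|E_-|\geq k$ and $d\geq2k+1$. Choose
\[
K\subset E_+,\quad L\subset E_-\quad\text{with }|K|=|L|=k,\qquad
u\in E\setminus(K\cup L),\qquad y_0\in L.
\]
Put $E_0=E\setminus(K\cup\{u,y_0\})$, so that $|E_0|=d-k-2$.

\begin{definition}[Locked ordering and type]
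An ordering is \emph{locked} if
\begin{itemize}
\item[(L1)] $K\prec\{y\}$ for every $y\in E_-$, and
\item[(L2)] $E\setminus z\prec E\setminus L$ for every $z\in E_+$.
\end{itemize}
Its \emph{type} is the family of non-empty sets $B\subset E_0$ with $B\cup K\prec B\cup y_0$.
\end{definition}

Condition (L2) is (L1) for the opposite ordering, with $L$ in place of $K$.

\begin{proposition}\label{prop-types}
Every family $\mathcal S$ of non-empty subsets of $E_0$ is the type of a locked binary ordering.
\end{proposition}
\begin{proof}
Split first at $u$. In the first half, split successively at all elements of $E_0$. This leaves the blocks $[B,B\cup K\cup y_0]$ for $B\subset E_0$, and the block with $B=\emptyset$ comes first. If $B\in\mathcal S$ or $B=\emptyset$, split its block at $y_0$, which gives $B\cup K\prec B\cup y_0$. Split each of the other blocks at an element of $K$, which gives $B\cup y_0\prec B\cup K$. In the second half, split successively at all elements of $E\setminus(L\cup u)$. Make the remaining choices arbitrarily.

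The resulting ordering has type $\mathcal S$. It begins with the subsets of $K$, so (L1) holds. It ends with the sets containing $E\setminus L$, so (L2) holds.
\end{proof}

\begin{example}\label{eg-seven}
Take $E_+=K=\{1,2,3\}$, $E_-=\{4,5,6,7\}$, $L=\{4,5,6\}$ and $u=7$. List the sets not containing $7$ by counting in base two, with digits $1,2,3,4,5,6$ from lowest to highest:
\[
\emptyset,\ 1,\ 2,\ 12,\ 3,\ 13,\ 23,\ 123,\ 4,\ 14,\ \ldots,\ 123456.
\]
Continue with the sets containing $7$, now using the digits $4,5,6,1,2,3$:
\[
7,\ 47,\ 57,\ 457,\ \ldots,\ 234567,\ 1237,\ 12347,\ \ldots,\ 1234567.
\]
This is a locked binary ordering.
\end{example}

\section{Homological and algebraic preliminaries}\label{sec-prelim}

\subsection{Maximal green sequences and moves}\label{subsec-moves}
Let $Q$ be a quiver with vertex set $Q_0$. Define a skew-symmetric form on $\Z^{Q_0}$ by
\[
\omega(\ee_i,\ee_j)=\#\{\text{arrows }i\to j\}-\#\{\text{arrows }j\to i\}.
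\]
We describe mutation by $c$-vectors; see \cite{NZ} and \cite[Section 1]{BHIT}. One starts with the basis $\{\ee_i\}$. The \emph{green mutation} of a basis at one of its non-negative members $\gamma$ is
\begin{equation}\label{eq-mutation}
\gamma\longmapsto-\gamma,\qquad
\beta\longmapsto\beta+\max\{\omega(\beta,\gamma),0\}\,\gamma\quad(\beta\neq\gamma).
\end{equation}
A \emph{maximal green sequence} is a finite sequence of green mutations ending in a basis of non-positive vectors. We record it as the list of the vectors $\gamma$ at which the mutations take place.

Suppose that $\alpha,\beta$ are consecutive terms with $\omega(\alpha,\beta)\in\{0,1\}$. By \eqref{eq-mutation}, both belong to the basis just before the mutation at $\alpha$. They therefore determine a square or a pentagon, and the replacement
\begin{equation}\label{eq-polygon}
(\alpha,\beta)\longmapsto
\begin{cases}
(\beta,\alpha)&\text{if }\omega(\alpha,\beta)=0,\\
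(\beta,\alpha+\beta,\alpha)&\text{if }\omega(\alpha,\beta)=1
\end{cases}
\end{equation}
gives another maximal green sequence. These replacements and their inverses are the \emph{elementary polygonal deformations} \cite[Sections 2.1--2.2]{HI}.

\begin{definition}
Two maximal green sequences differ by a \emph{$k$-small move} if they can be written as concatenations $(U,V,W)$ and $(U,V',W)$ in which $V$ and $V'$ are both $k$-small. The equivalence relation generated by these moves is \emph{$k$-equivalence}.
\end{definition}

Both sides of \eqref{eq-polygon} span a plane, so an elementary polygonal deformation is a $3$-small move.

\subsection{Modules and filtrations}
We use the following description. It is stated in \cite{I} with the opposite convention for the order; see also Demonet's appendix to \cite{KD}.

\begin{theorem}[\cite{I}]\label{thm-HN}
Taking dimension vectors gives a bijection onto the maximal green sequences of $Q$ from the sequences $\X=(X_1,\ldots,X_N)$ of bricks, up to isomorphism, with the following properties.
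\begin{enumerate}[\r m(a)]
\item $\Hom(X_t,X_s)=0$ for $s<t$.
\item Every module $M$ has a filtration $M=M_0\supset M_1\supset\cdots\supset M_N=0$ in which $M_{t-1}/M_t$ is a direct sum of copies of $X_t$.
\end{enumerate}
All terms of such a sequence are rigid.
\end{theorem}

We identify the two kinds of sequence. We say that $X_s$ \emph{precedes} $X_t$ if $s<t$, and call $X_t$ an \emph{$\X$-factor} of $M$ if $M_{t-1}\neq M_t$. The first $\X$-factor of $M$ is a quotient of $M$, and the last is a submodule. A non-rigid module has at least two different $\X$-factors. No term of $\X$ is repeated, and every simple module is a term.

\begin{lemma}\label{lem-basic}
Let $\X$ be a maximal green sequence of $Q$, and let $Q'$ be a full subquiver.
\begin{enumerate}[\rm(1)]
\item Reversing $\X$ and applying $D=\Hom_\Bbbk(-,\Bbbk)$ gives a maximal green sequence of $Q^{\op}$.
\item The terms of $\X$ supported on $Q'$ form a maximal green sequence of $Q'$. This restriction respects $k$-equivalence.
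\item If $Q'$ is convex, then every maximal green sequence of $Q'$ is the restriction of one of $Q$.
\item A rigid representation of $Q$ restricts to a rigid representation of $Q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The conditions in Theorem \ref{thm-HN} are self-dual.

(2) The $\X$-factors of a module supported on $Q'$ are supported on $Q'$. A subsequence of a $k$-small sequence is $k$-small.

(3) Let $P$ be the set of vertices outside $Q'$ from which there is a path to $Q'$, and let $P'$ consist of the other vertices outside $Q'$. No arrow leaves $P'$ and, by convexity, no arrow goes from $Q'$ to $P$. Order each of $P$ and $P'$ so that its arrows point forwards. Write the simples at $P$, then the given sequence, then the simples at $P'$. Condition (a) holds because the three parts have disjoint supports. For (b), refine the filtration of $M$ by its submodules $M|_{Q'_0\cup P'}\supset M|_{P'}$.

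(4) The space $\Ext^1(M,M)$ is the cokernel of the standard map
\[
\bigoplus_{i}\End_\Bbbk(M_i)\longrightarrow\bigoplus_{i\to j}\Hom_\Bbbk(M_i,M_j).
\]
Projecting to the vertices and arrows of $Q'$ induces a surjection of cokernels.
\end{proof}

\section{Maximal green sequences via star combinatorics}\label{sec-dictionary}

To a signed star $E$ we associate the quiver $Q_E$ with vertex set $\{x\}\sqcup E$ and arrows
\[
z\longrightarrow x\quad(z\in E_+),\qquad x\longrightarrow y\quad(y\in E_-).
\]
For $A\subset E$, let $M_A$ be the indecomposable thin module with support
\[
\{x\}\cup(E_+\cap A)\cup(E_-\setminus A).
\]
The indecomposable thin modules are the $M_A$ and the $S_e$ with $e\in E$. For $y\in E_-\setminus A$ and $z\in E_+\setminus A$, there are exact sequences
\begin{equation}\label{eq-ses}
0\to S_y\to M_A\to M_{A\cup y}\to0,\qquad
0\to M_A\to M_{A\cup z}\to S_z\to0.
\end{equation}
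The maps out of $M_A$ here are bijective at $x$. Composing such maps shows that $\Hom(M_A,M_B)\neq0$ whenever $A\subset B$.

\begin{definition}
A maximal green sequence $\X$ of $Q_E$ is \emph{full} if every $M_A$ is a term of it. In this case we write $A\prec_\X B$ if $M_A$ precedes $M_B$.
\end{definition}

By Theorem \ref{thm-HN}(a), $\prec_\X$ is an ordering. The duality $D$ sends $M_A$ to the module attached to $E\setminus A$ on the opposite star. Hence the operation of Lemma \ref{lem-basic}(1) replaces $\prec_\X$ by its opposite.

\begin{theorem}\label{thm-main}
Let $E$ be a signed star.
\begin{enumerate}[\rm(1)]
\item Take the $S_y$ with $y\in E_-$, then all the $M_A$ in a binary ordering, then the $S_z$ with $z\in E_+$. This is a maximal green sequence of $Q_E$, of length $2^d+d$.
\item If $\X$ is full, then $\prec_\X$ is admissible.
\item Let $k,K,L,u,y_0$ be as in Section \ref{sec-comb}. Suppose that $\X$ is full and that $\prec_\X$ is locked. If $\X'$ is $k$-equivalent to $\X$, then $\X'$ is full, and $\prec_{\X'}$ is locked and has the same type as $\prec_\X$.
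\end{enumerate}
\end{theorem}

In (2) and (3), the sequences may have any number of terms which are not thin.

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Let $m_A$ be the dimension vector of $M_A$. Put $f_e=\ee_e$ for $e\in E_+$, and $f_e=-\ee_e$ for $e\in E_-$. Then $m_A=m_\emptyset+\sum_{e\in A}f_e$, and $m_\emptyset$ together with the $f_e$ is a basis. From the shape of $Q_E$ we get
\begin{equation}\label{eq-form}
\omega(f_e,f_{e'})=0,\qquad\omega(f_e,m_A)=1,\qquad\omega(m_A,m_B)=|A|-|B|.
\end{equation}

\subsection{Realising binary orderings}

\begin{lemma}\label{lem-sweep}
Let $B,I\subset E$ be disjoint, and suppose that a basis contains $m_B$ and the $f_e$ with $e\in I$. Then one can mutate successively at the vectors $m_A$, where $A$ runs through any binary listing of $[B,B\cup I]$. This turns the given $|I|+1$ vectors, in some order, into $-m_{B\cup I}$ and the $f_e$ with $e\in I$.
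\end{lemma}
\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being clear. Suppose that the listing splits first at $e$, and put $I'=I\setminus e$.

By induction, the first half can be carried out. It turns $m_B$ and $(f_i)_{i\in I'}$ into $-m_{B\cup I'}$ and $(f_i)_{i\in I'}$. Its first mutation turns $f_e$ into $m_{B\cup e}$. This vector is unchanged for the rest of the first half, because
\[
\omega(m_{B\cup e},m_{B\cup A})=1-|A|\leq0\qquad(\emptyset\neq A\subset I').
\]

By induction again, the second half can be carried out. It turns $m_{B\cup e}$ and $(f_i)_{i\in I'}$ into $-m_{B\cup I}$ and $(f_i)_{i\in I'}$. For the remaining vector we have
\[
\omega(-m_{B\cup I'},m_{B\cup e\cup A})=|A|+1-|I'|\qquad(A\subset I').
\]
This is positive only at the last step, where $A=I'$ and its value is $1$. At that step the vector becomes $-m_{B\cup I'}+m_{B\cup I}=f_e$.
\end{proof}

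\begin{proof}[Proof of Theorem \ref{thm-main}{\rm(1)}]
Mutating at the $\ee_y$ with $y\in E_-$ produces the basis consisting of $m_\emptyset$ and all the $f_e$. Lemma \ref{lem-sweep} leads from there to the basis consisting of $-m_E=-\ee_x-\sum_{z\in E_+}\ee_z$ and all the $f_e$. For $z\in E_+$, the mutation at $\ee_z$ now negates $\ee_z$, adds $\ee_z$ to the vector involving $x$, and changes nothing else. After these mutations the basis is the negative of the initial one.
\end{proof}

\subsection{The obstruction from non-rigid modules}

\begin{proof}[Proof of Theorem \ref{thm-main}{\rm(2)}]
By duality, it is enough to check (F) for ${\prec}={\prec_\X}$. Take $y,J,B$ as in (F). Assume that $B\cup(J\setminus j)\prec B\cup y$ for all $j\in J$, and suppose for a contradiction that $B\cup y\prec B\cup J$.

Choose pairwise distinct lines $\ell_e\subset\Bbbk^2$ for $e\in J\cup y$. Define a module $R$ by
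\[
R_x=\Bbbk^2,\qquad R_j=\ell_j\quad(j\in J),\qquad R_y=\Bbbk^2/\ell_y,
\]
using the inclusions and the projection. At each other leaf in the support of $M_B$, place $\Bbbk^2$ with the identity map. At the remaining leaves, place $0$. Replacing each copy of $\Bbbk^2$ by $\ell_y$, and the spaces at $J\cup y$ by $0$, gives a submodule. We obtain an exact sequence
\begin{equation}\label{eq-R}
0\to M_{B\cup y}\to R\to M_{B\cup J}\to0.
\end{equation}

We claim that \emph{every rigid submodule $C\subset R$ has $C_j=0$ for some $j\in J$}. Otherwise $C_x$ contains all the $\ell_j$, so $C_x=\Bbbk^2$ and $C_y=R_y$. The restriction $C'$ of $C$ to the full subquiver on $\{x,y\}\cup J$ then has dimension $2$ at the centre and $1$ at each of the $|J|+1$ leaves. The Euler form gives
\[
\dim\End(C')-\dim\Ext^1(C',C')=4+(|J|+1)-2(|J|+1)=3-|J|\leq0.
\]
Thus $C'$ is not rigid, contrary to Lemma \ref{lem-basic}(4). This proves the claim.

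In particular $R$ is not rigid, so it has at least two different $\X$-factors. The first is a quotient of $R$. By \eqref{eq-R}, it receives a non-zero map from $M_{B\cup y}$ or from the later term $M_{B\cup J}$, so it does not precede $M_{B\cup y}$. Hence the last $\X$-factor $C$ of $R$ comes strictly after $M_{B\cup y}$.

On the other hand, $C$ is a rigid submodule of $R$, so $C_j=0$ for some $j\in J$. The image of $C$ in $M_{B\cup J}$ therefore lies in the submodule $M_{B\cup(J\setminus j)}$. Either this image is non-zero, or $C$ embeds in $M_{B\cup y}$. In both cases $C$ has a non-zero map to a term which precedes it. This contradicts Theorem \ref{thm-HN}(a).
\end{proof}

\subsection{Analysing a small move}

\begin{proof}[Proof of Theorem \ref{thm-main}{\rm(3)}]
It suffices to treat a single move. Write $\X=(U,V,W)$ and $\X'=(U,V',W)$ with $V$ and $V'$ both $k$-small. Since terms are not repeated, a module occurring in both sequences belongs to $V$ exactly when it belongs to $V'$.

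\medskip
\emph{Step 1: $\X'$ is full.}
Suppose that $M_A$ is not a term of $\X'$. Then it belongs to $V$. It has no non-zero map to a term of $U$, and receives none from a term of $W$. Its first and last $\X'$-factors therefore lie in $V'$, and hence so do all of its $\X'$-factors.

There are at least two such factors. As $M_A$ is thin, they are thin and have pairwise disjoint supports. One of them is supported at $x$, and so equals $M_B$ for some $B$. Another is a simple module $S_e$, where the leaf $e$ lies outside the support of $M_B$. Both $M_B$ and $S_e$ occur in $\X$, so both belong to $V$.

Suppose that $e\in E_-$. Then $e\in B$. By \eqref{eq-ses}, $S_e$ precedes $M_\emptyset$ in $\X$. By (L1), $M_K$ precedes $M_{\{e\}}$, and hence precedes $M_B$. The segment $V$ therefore contains $M_{A'}$ for every $A'\subset K$. These are $2^k$ terms whose dimension vectors span a space of dimension $k+1$, so $V$ is not $k$-small.

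Suppose that $e\in E_+$. Then $B\subset E\setminus e$, so $M_B$ precedes $M_{E\setminus L}$ by (L2), while $M_E$ precedes $S_e$ by \eqref{eq-ses}. Now $V$ contains $M_{A'}$ for every $A'\supset E\setminus L$, and we reach the same contradiction.

\medskip
\emph{Step 2: for $y\in E_-$ and $B$ disjoint from $K\cup y$, the modules $M_{B\cup K}$ and $M_{B\cup y}$ occur in the same order in $\X$ and in $\X'$.}
This step uses only that both sequences are full, so it is symmetric in $\X$ and $\X'$. If the assertion fails, we may thus assume that
\[
B\cup K\prec_\X B\cup y\qquad\text{and}\qquad B\cup y\prec_{\X'}B\cup K.
\]
By part (2) and Lemma \ref{lem-many}, there is $J\subset K$ with $|J|=2$ such that
\[
B\cup A\prec_\X B\cup y\qquad\text{and}\qquad B\cup y\prec_{\X'}B\cup A\qquad(J\subset A\subset K).
\]
Two common terms whose order is reversed by the move must both belong to $V$. Hence $V$ contains $M_{B\cup y}$ and all these $M_{B\cup A}$, which makes $2^{k-2}+1$ terms. Their span contains the $k$ linearly independent vectors
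\[
m_{B\cup J},\qquad m_{B\cup y},\qquad f_j\quad(j\in K\setminus J).
\]
So $V$ is not $k$-small, a contradiction.

\medskip
Step 2 with $B=\emptyset$ shows that $\prec_{\X'}$ satisfies (L1). With $y=y_0$, it shows that the type is unchanged. Finally, Step 2 applied to the dual sequences, with $L$ in place of $K$, gives (L2).
\end{proof}

\section{Deformation classes of hereditary algebras}\label{sec-application}

\subsection{Counting classes}

\begin{theorem}\label{thm-classes}
Let $k\geq3$, and let $E$ be a signed star with $|E_+|\geq k$, $|E_-|\geq k$ and $d=|E|\geq2k+1$. If $Q_E$ is a convex subquiver of $Q$, then $Q$ has at least
\[
2^{2^{d-k-2}-1}+1
\]
$k$-equivalence classes of maximal green sequences.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-basic}(2) and (3), we may assume that $Q=Q_E$. The set $E_0$ has $2^{d-k-2}-1$ non-empty subsets. By Proposition \ref{prop-types} and Theorem \ref{thm-main}(1), every family of them is the type of a full sequence with locked ordering. By Theorem \ref{thm-main}(3), different types give different classes, and these classes consist of full sequences.

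The simple modules, ordered so that all arrows point forwards, form a maximal green sequence which is not full. It lies in a further class.
\end{proof}

\begin{corollary}\label{cor-eight}
Let $Q$ be the star with three arrows into its centre and four arrows out of it. Over any field, the path algebra of $Q$ has at least nine polygonal deformation classes of maximal green sequences. In particular, the sequence of length $135$ given by Example \ref{eg-seven} cannot be deformed into a sequence of length $8$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm-classes} with $k=3$ and $d=7$, recalling that elementary polygonal deformations are $3$-small moves. The last assertion follows from Theorem \ref{thm-main}(3), since a full sequence has at least $135$ terms.
\end{proof}

\begin{corollary}\label{cor-random}
Fix $k\geq3$, and choose an oriented labelled tree with $n$ vertices uniformly at random. With probability tending to $1$ as $n\to\infty$, its maximal green sequences are not all $k$-equivalent.
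\end{corollary}
\begin{proof}
Put $d=2k+1$. Under the Pr\"ufer code, the vertices of degree $d$ are the letters which appear exactly $d-1$ times in a uniformly random word of length $n-2$ on $n$ letters. For one given letter, the probability of this tends to $p=\exp(-1)/(d-1)!$. For two given letters, it tends to $p^2$. By Chebyshev's inequality, with probability tending to $1$ there are at least $pn/2$ such vertices.

A tree is bipartite, so at least half of these vertices are pairwise non-adjacent. Their stars share no edges and are therefore oriented independently. Each has exactly $k$ incoming arrows with probability at least $2^{-d}$. With probability tending to $1$, one of them does. Any subtree is convex, so Theorem \ref{thm-classes} applies.
\end{proof}

\subsection{Lengths}

We finish by explaining why our sequences do not produce a gap.

\begin{proposition}\label{prop-lengths}
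Let $Q$ be an oriented tree with $n$ vertices and $s$ non-empty connected subquivers. Some maximal green sequence consisting of simple modules can be polygonally deformed into one whose terms are exactly the indecomposable thin modules. In particular, every integer from $n$ to $s$ is the length of a maximal green sequence.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $c$ be a leaf with neighbour $v$. By duality, we may assume that $c$ is a sink. Take a deformation as in the statement for $Q\setminus c$, and append $S_c$ to every sequence in it. By the proof of Lemma \ref{lem-basic}(3), this gives a deformation for $Q$.

Each term $\gamma\neq\ee_c$ of the final sequence has $\omega(\gamma,\ee_c)=\gamma_v\in\{0,1\}$. Using \eqref{eq-polygon}, move $\ee_c$ to the front, one term at a time. This inserts $\gamma+\ee_c$ for exactly those $\gamma$ with $\gamma_v=1$, and these are the missing thin modules. Each move changes the length by at most one, which gives the last assertion.
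\end{proof}

For $Q_E$ we have $s=2^d+d$. The sequences constructed in Theorem \ref{thm-main}(1) therefore have exactly the same terms as a sequence that can be deformed into one of minimal length. So the deformation class is not determined by the set of modules in a maximal green sequence, but depends on their order. A proof of the No Gap Conjecture for hereditary algebras, even for trees, cannot proceed by connecting all maximal green sequences through moves of bounded length or bounded rank.

We do not know the least number of vertices of a counterexample to the polygonal deformation conjecture. Nor do we know whether it holds for stars in which all arrows point towards the centre, since our construction needs leaves of both signs.

\end{document}
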